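# Minimax rates for feature matching under an unknown transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two noisy copies of $n$ arbitrary points of $\mathbb R^d$ are observed, the second one relabeled and moved by an unknown transformation. We determine how well separated the points must be for the relabeling to be recovered. With a known transformation and noise level $\sigma$, Collier and Dalalyan obtained the rate $\sigma(d\log n)^{1/4}$ for $d\gtrsim\log n$, and they left the case of an unknown transformation open. For an unknown isometry and the Hamming loss, we prove that the minimax rate is, up to constants and in every dimension,
$$\sigma\big(d\min(d,\log n)\big)^{1/4}+\sigma\Big(\frac{d^2}{n+d}\Big)^{1/4}(n\log n)^{1/8}.$$
For exact recovery and $d\ge2$, the rate is $\sigma(n^{1/4}+d^{1/4}n^{1/8})$ up to logarithmic factors, so the two losses can differ by a power of $n$. For an unknown affine map with logarithmic distortion and $d\le n$, the Hamming rate is $\sigma(d^{1/4}+d^{3/4}n^{-1/4})$ up to logarithmic factors. When $n=d$, the exponent of the dimension is therefore $1/4$, $3/8$ or $1/2$ according as the transformation is known, isometric or affine. Nothing is assumed about the distribution, norm or conditioning of the features.

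## 1. Introduction

### 1.1 The Statistical Problem

Collier and Dalalyan (2016) founded the minimax theory of feature matching. In their model the features are arbitrary deterministic vectors, both sets are noisy, and a procedure is judged by the separation it needs in order to succeed. Their results allow the two sets to be related by an affine map, provided that this map is known. They named the case of an unspecified transformation as a direction of practical importance.

We treat that case, for a transformation common to all the features. Large pairwise distances are then no longer enough: the vertices of a regular simplex cannot be matched, however large the simplex is. The relevant quantity is the distance of the configuration from having a symmetry.

### 1.2 A Motivating Example: Alignment of Embeddings

Word embeddings trained on two languages agree, approximately, up to a relabeling and a rotation (Grave et al., 2019). The same structure appears in the registration of point clouds. Such data are typically clustered and anisotropic, which calls for guarantees valid for every configuration.

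The existing theory for an unknown rotation mostly concerns i.i.d. Gaussian features. Wang et al. (2022) found the thresholds for $d=o(\log n)$, and Even et al. (2024) studied higher dimensions. Niu et al. (2026) proved that exact recovery is possible when the correlation $\rho$ between the sets satisfies $\rho^2\gtrsim\max(\log n/d,\sqrt{\log n/n})$. Wang and Hu (2026) showed that an unknown geometry starts to matter for Gaussian databases at $d\asymp\sqrt{n\log n}$, and computed the almost exact recovery threshold in that window.

For deterministic features, the minimax theory has been extended to outliers (Galstyan et al., 2022) and to unknown maps $x\mapsto\tau x+b$ with scalar $\tau$ (Galstyan et al., 2026). The latter work allows unequal noise levels, and finds the rate unchanged when they are comparable. Pananjady et al. (2017) allow a general linear map, but one of their two sets is noiseless. To our knowledge, no minimax separation rate was known for an unknown rotation or a general affine map.

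### 1.3 Main Contributions

The table gives the minimax separation rates, divided by $\sigma$, for $d\gtrsim\log n$. With a known transformation, every entry would be $(d\log n)^{1/4}$. A star marks a rate determined up to logarithmic factors. The other rates are determined up to constants.

| | isometry, Hamming loss | isometry, exact recovery | affine map, Hamming loss |
|---|---|---|---|
| $d\le\sqrt{n\log n}$ | $(d\log n)^{1/4}$ | $n^{1/4}$ ★ | $d^{1/4}$ ★ |
| $\sqrt{n\log n}\le d\le n$ | $d^{1/2}(\log n/n)^{1/8}$ | $d^{1/4}n^{1/8}$ ★ | $d^{3/4}n^{-1/4}$ ★ |
| $d\ge n$ | $d^{1/4}(n\log n)^{1/8}$ | $d^{1/4}(n\log n)^{1/8}$ | not treated |

The main difficulty lies in the upper bounds for isometries. A union bound over rotations has entropy $d^2$, which is too large. Comparing Gram matrices removes the rotation, but multiplies the noise by the singular values of the configuration, which are unbounded. We compare regularized square roots of the Gram matrices instead. These are estimated without bias, conditionally on an event of high probability, by adding imaginary noise to the data.

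Several ingredients are borrowed. Imaginary noise as a debiasing device comes from the measurement error literature (Stefanski, 1989). The square root of the Gram matrix is a known bi-Lipschitz description of shape (Araki and Yamagami, 1981; Derksen, 2024). Our exact recovery procedure is a tournament of tests in the manner of Le Cam and Birgé (see Birgé, 2006). The affine lower bound uses moment matching, as do Cai and Low (2011) and, for singular values, Thépaut and Verzelen (2021).

### 1.4 Plan of the Paper

Sections 2 and 3 define the model and the estimators. Section 4 states the results, which are discussed further in Sections 5 and 6. Section 7 proves the theorems and Section 8 the lemmas.

## 2. Notation and Problem Formulation

The features $\theta_1,\dots,\theta_n$ are the rows of $\Theta\in\mathbb R^{n\times d}$. For a permutation $\pi\in\mathfrak S_n$, the matrix $P_\pi\Theta$ has rows $\theta_{\pi(i)}$, and $|\pi|$ is the number of indices moved by $\pi$. We observe
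$$X=\Theta+\sigma\xi,\qquad Y=P_{\pi^*}\Theta A+\mathbf 1b^\top+\sigma\xi',$$
where $\xi,\xi'$ are independent matrices with i.i.d. standard Gaussian entries. The level $\sigma$ is known, while $\Theta,A,b,\pi^*$ are not. The matrix $A$ belongs to the set $\mathcal A_L$ of $d\times d$ matrices with singular values in $[1/L,L]$. The *isometric setup* is $\mathcal A_1=O(d)$, and the *affine setup* is that of a general $L$.

Write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Define
$$\mathsf d_{\rm iso}(\Theta',\Theta)=\min_{Q\in O(d),\,b}\|\Theta'-\Theta Q-\mathbf 1b^\top\|_F,\qquad \kappa_{\rm iso}(\Theta)=\min_{\pi\ne id}\frac{\mathsf d_{\rm iso}(P_\pi\Theta,\Theta)}{|\pi|^{1/2}}.$$
Define $\mathsf d_{\rm aff}$ and $\kappa_{\rm aff}\le\kappa_{\rm iso}$ in the same way, with $Q$ ranging over all $d\times d$ matrices.

If only the identity transformation is allowed, this formula gives exactly $\min_{i\ne j}\|\theta_i-\theta_j\|$, the separation distance of Collier and Dalalyan. In the isometric setup, $\pi^*$ is identifiable if and only if $\kappa_{\rm iso}(\Theta)>0$. A similar normalization defines the robust asymmetry of graphs (O'Donnell et al., 2014).

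We use the 0-1 loss and the Hamming loss $\delta_H(\pi,\pi')=n^{-1}\#\{i:\pi(i)\ne\pi'(i)\}$. In both setups,
$$n\,\delta_H(\pi,\pi')\,\kappa(\Theta)^2\le \mathsf d(P_\pi\Theta,P_{\pi'}\Theta)^2.\tag{1}$$
The *minimax separation distance* at level $\alpha$ is the infimum of the $\kappa$ for which some estimator, possibly randomized, has risk at most $\alpha$ for all parameters with $\kappa(\Theta)\ge\kappa$. It will be expressed through
$$\psi_0=\big(d\,(d\wedge\log n)\big)^{1/4},\qquad \psi_1=\Big(\frac{d^2}{n+d}\Big)^{1/4}(n\log n)^{1/8},\qquad \psi_2=\frac{d^{3/4}}{n^{1/4}}.$$
If $d^2\le n\log n$, then $\psi_1,\psi_2\le\psi_0$. Otherwise $\psi_1,\psi_2\gtrsim\psi_0$.

The letters $c,C,n_0$ and the signs $\lesssim,\asymp$ refer to positive absolute constants. We put $J=\mathbf 1\mathbf 1^\top/n$ and abbreviate $M+vI$ as $M+v$. The transpose of a complex matrix is always taken *without* conjugation.

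## 3. Estimation Procedures

Profiling the likelihood over $\Theta$ and $b$ leads to the *least squares* estimator
$$\pi^{\rm LS}\in\arg\min_\pi\min_{A\in\mathcal A_L}\big\|(I-J)(P_\pi XA-Y)(I+A^\top A)^{-1/2}\big\|_F .$$

The other two estimators are meant for the isometric setup and begin by splitting the data. Draw independent standard Gaussian $n\times d$ matrices $\eta_0,\dots,\eta_4$, and set
$$X_j=\frac{(I-J)X/\sigma+J\eta_0}{\sqrt3}+\eta_j-\frac{\eta_1+\eta_2+\eta_3}{3}\quad(j=1,2,3),\qquad N=X_3+\mathrm i\,\eta_4 .$$
Then $X_1,X_2,X_3$ are independent, and each equals $(I-J)\Theta/(\sigma\sqrt3)$ plus standard Gaussian noise. Let $\mathcal X=(X_1,X_2,N)$, on which permutation matrices act componentwise. Build $\mathcal Y$ from $Y$ in the same way, with fresh randomness.

Let $K$ be a large absolute constant, fixed in Lemmas 2 and 5. Set
$$\bar d=d+\log n,\qquad \ell=(1+n/\bar d)^{1/4},\qquad\lambda_0=K\bar d\,\ell^2,$$
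$$W_\lambda(N)=\int_0^\infty(N^\top N+\lambda+u^2)^{-1}du .$$
Here and below, an undefined integral is replaced by zero. Since $\int_0^\infty(x+u^2)^{-1}du=\gamma x^{-1/2}$ with $\gamma=1.57\ldots$, the matrix $W_\lambda(N)$ is a regularized inverse square root. The *square-root Gram* estimator is
$$\pi^{\rm SG}\in\arg\min_\pi\|\Phi(P_\pi\mathcal X)-\Phi(\mathcal Y)\|_F,\qquad \Phi(\mathcal X)=X_1\,\mathrm{Re}\,W_{\lambda_0}(N)\,X_2^\top .$$

For exact recovery, the weights must depend on the features that are in dispute. Let $S\subset\{1,\dots,n\}$ have size $k\ge1$, and let $\Pi_S$ be the diagonal projection on $S$. Put $\mu=K(d+k\log(en/k))$ and $\lambda=\lambda_0+\mu$. Define
$$V_S(N)=\int_0^\infty\Big(N^\top\Pi_SN+\frac{\mu+u^2}{\lambda}(N^\top N+\lambda)\Big)^{-1}du,$$
$$F_S(N)=\mathrm{Re}\begin{pmatrix}\Pi_SNW_\lambda(N)\\ \Pi_SNV_S(N)\end{pmatrix},\qquad \Phi_S(\mathcal X)=X_1F_S(N)^\top .$$
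We say that $\pi$ *beats* $\pi'\neq\pi$ if, for $S=\{i:\pi(i)\ne\pi'(i)\}$,
$$\|\Phi_S(P_\pi\mathcal X)-\Phi_S(\mathcal Y)\|_F<\|\Phi_S(P_{\pi'}\mathcal X)-\Phi_S(\mathcal Y)\|_F .$$
At most one permutation beats all the others. The *tournament* estimator $\pi^{\rm T}$ is this permutation if it exists, and is arbitrary otherwise.

## 4. Performance of the Estimators

### 4.1 Isometric Setup

The first result holds for every configuration, separated or not.

**Theorem 1.** *Let $L=1$. Take $\hat\pi=\pi^{\rm LS}$ if $d^2\le n\log n$, and $\hat\pi=\pi^{\rm SG}$ otherwise. For all parameters, with probability at least $1-C/n$,*
$$\mathsf d_{\rm iso}(P_{\hat\pi}\Theta,P_{\pi^*}\Theta)\le C\sigma\sqrt n\,(\psi_0+\psi_1).$$
*Consequently, $\mathbb E\,\delta_H(\hat\pi,\pi^*)\lesssim \sigma^2(\psi_0+\psi_1)^2/\kappa_{\rm iso}(\Theta)^2+1/n$.*

**Theorem 2.** *Let $L=1$, $n\ge n_0$ and $d\ge1$. For every estimator there are parameters with $\kappa_{\rm iso}(\Theta)\ge c\sigma(\psi_0+\psi_1)$ and $\mathbb E\,\delta_H(\hat\pi,\pi^*)>1/12$.*

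Thus, for fixed $\alpha\le1/12$ and large $n$, the minimax separation distance is of order $\sigma(\psi_0+\psi_1)$, uniformly in $d$. By (1), the first bound of Theorem 1 is also optimal. So $\sigma(\psi_0+\psi_1)$ is the minimax rate of the root mean square misalignment over all configurations, a statement that involves no notion of separation.

The transition at $d\asymp\sqrt{n\log n}$ is the one known for Gaussian features. For $\sqrt{n\log n}\le d\lesssim n$, our lower bound uses the Gaussian prior. The new fact in that range is that no configuration is harder.

For exact recovery, the worst case departs sharply from the Gaussian one.

**Theorem 3.** *Let $L=1$ and $\Lambda=\log(e+n/d)$. If*
$$\kappa_{\rm iso}(\Theta)\ge C\sigma\Lambda\big\{(n\log n)^{1/4}+d^{1/4}(n\log n)^{1/8}\big\},$$
*then $\mathbb P(\pi^{\rm T}\ne\pi^*)\le C/n$.*

**Theorem 4.** *Let $L=1$, $n\ge n_0$ and $d\ge2$. For every estimator there are parameters with $\kappa_{\rm iso}(\Theta)\ge c\sigma(n^{1/4}+d^{1/4}n^{1/8})$ and $\mathbb P(\hat\pi\ne\pi^*)\ge1/4$.*

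When $n\lesssim d$, Theorems 2 and 3 match up to constants, and both losses have the rate $\sigma d^{1/4}(n\log n)^{1/8}$. In the plane, by contrast, a separation of order $\sigma$ suffices to match 99% of the features, while matching all of them requires $\sigma n^{1/4}$. The reason is that the evidence distinguishing two features from their mirror images can be spread thinly over all the others.

### 4.2 Affine Setup

We assume $d\le n$, since a generic configuration of at most $d+1$ points has $\kappa_{\rm aff}=0$.

**Theorem 5.** *Let $d\le n$ and $L\ge1$. For all parameters, with probability at least $1-C/n$,*
$$\mathsf d_{\rm aff}(P_{\pi^{\rm LS}}\Theta,P_{\pi^*}\Theta)\le CL\sigma\sqrt n\,(\psi_0+\psi_2).$$
*If $L=1$, the same bound holds for $\mathsf d_{\rm iso}$.*

**Theorem 6.** *Let $n\ge n_0$, $d\le n$ and $L\ge12\log(ed)$. For every estimator there are parameters with $A\in\mathcal A_L$, $\kappa_{\rm aff}(\Theta)\ge c\sigma(\psi_0+\psi_2)$ and $\mathbb E\,\delta_H(\hat\pi,\pi^*)>1/12$.*

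By (1), these results determine the minimax rate within a factor $L$, which is a single logarithm when $L=12\log(ed)$.

## 5. Computational Aspects

Our results concern statistical limits. For a fixed $A$, least squares is a linear assignment problem, but the minimization over $A$ is not convex. The estimator $\pi^{\rm SG}$ solves a quadratic assignment problem, and $\pi^{\rm T}$ compares all pairs of permutations.

Some difficulty is inherent in treating arbitrary features. If $B$ is the adjacency matrix of a graph, the isometric symmetries of $\Theta=(B+n)^{1/2}$ are the automorphisms of that graph. Even the noiseless problem therefore includes finding an isomorphism between two asymmetric graphs.

## 6. Conclusion and Future Work

An unknown isometry costs nothing in Hamming loss up to dimension $\sqrt{n\log n}$, and strictly worsens the rate beyond it. For exact recovery it costs a power of $n$ already in the plane.

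We have not closed the logarithmic gaps between Theorems 3 and 4 for $n\gg d$, or between Theorems 5 and 6. The estimators $\pi^{\rm SG}$ and $\pi^{\rm T}$ use the value of $\sigma$. Unknown or unequal noise levels, outliers, and polynomial-time procedures are left open.

## 7. Proofs of the Theorems

We take $\sigma=1$ and $n$ large. In the upper bounds we relabel the rows of $X$ so that $\pi^*=id$.

The following facts are standard (see Vershynin, 2018). Let $\xi,\xi'$ be independent standard Gaussian $p\times q$ matrices and let $t\ge1$. Each deviation bound holds with probability at least $1-Ce^{-t}$.

- **(G1)** If $f$ is 1-Lipschitz, then $\mathrm{Var}f(\xi)\le1$ and $|f(\xi)-\mathbb Ef(\xi)|\lesssim\sqrt t$. In particular, $\|B\xi B'\|_F\lesssim\|B\|_F\|B'\|_F+\sqrt t\,\|B\|\|B'\|$.
- **(G2)** $\|\xi\|^2\lesssim p+q+t$ and $\|\xi^\top\xi-p\|\lesssim\sqrt{p(q+t)}+q+t$. Also, $\mathbb E\sup_{\|x\|=1}\big|\|\xi x\|-\sqrt p\big|\lesssim\sqrt q$.
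- **(G3)** For a linear operator $\mathcal B$ on $\mathbb R^{p\times q}$, $|\langle\xi',\mathcal B\xi\rangle|\lesssim\sqrt t\,\|\mathcal B\|_F+t\|\mathcal B\|$.

We begin with Theorem 5, which is used in Theorem 1.

### Proof of Theorem 5

Write $(I-J)[P_\pi X,Y]=M_\pi+\Xi_\pi$, where $M_\pi$ is the mean. In an orthonormal basis of $\mathbf 1^\perp$, the matrix $\Xi_\pi$ is standard Gaussian of size $(n-1)\times2d$. The criterion equals $\|(M_\pi+\Xi_\pi)O_A\|_F$, where
$$O_A=\begin{pmatrix}A\\-I\end{pmatrix}(I+A^\top A)^{-1/2}$$
has orthonormal columns. For the true $A$ we have $M_{id}O_A=0$.

Let $U_\pi$ be the projection on the column space of $M_\pi$, which has dimension at most $2d$. Put $t=2n\log n$ and $w=d+\sqrt t$. By (G1), (G2) and a union bound, with probability at least $1-C/n$ we have, for all $\pi$ and all $2d\times d$ matrices $O$ with orthonormal columns,
$$\big|\|\Xi_\pi O\|_F-\sqrt{(n-1)d}\big|\lesssim w,\qquad\|U_\pi\Xi_\pi\|_F\lesssim w,\qquad \|\Xi_\pi\|_F=\|\Xi_{id}\|_F\lesssim\sqrt{nd}.$$
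For the first bound, note that the supremum over $O$ is 1-Lipschitz in $\Xi_\pi$ and has mean $O(d)$.

Let $(\hat\pi,\hat A)$ be a minimizer and $D=\|M_{\hat\pi}O_{\hat A}\|_F$. Then
$$\|(M_{\hat\pi}+\Xi_{\hat\pi})O_{\hat A}\|_F\le\|\Xi_{id}O_A\|_F.$$
The triangle inequality gives $D^2\lesssim nd$. Expanding the squares gives $D^2\lesssim Dw+w\sqrt{nd}+w^2$. Using the first bound when $d\le\log n$ and the second otherwise, we get $D^2\lesssim n(\psi_0^2+\psi_2^2)$.

Finally, the singular values of $\hat A(I+\hat A^\top\hat A)^{-1/2}$ are at least $(1+L^2)^{-1/2}$. Hence
$$\|(I-J)(P_{\hat\pi}\Theta-\Theta A\hat A^{-1})\|_F\le(1+L^2)^{1/2}D .$$
When $L=1$, the matrix $A\hat A^{-1}$ is orthogonal. ∎

### Proof of Theorem 1

The second claim follows from the first and (1). If $d^2\le n\log n$, the first claim follows from Theorem 5. Before treating the other case, we give four lemmas that hold for all $n$ and $d$.

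From here until the end of the proof of Theorem 3, $\Theta$ denotes the common mean of the $X_j$. This changes $\mathsf d_{\rm iso}$ by a constant factor. The maps $\Phi$ and $\Phi_S$ are invariant under right multiplication of their argument by an orthogonal matrix. We may therefore assume that $\mathcal Y$ is an independent copy of $\mathcal X$. Primes denote quantities built from $\mathcal Y$.

Write $X_j=\Theta+\xi_j$ and $N=\Theta+\zeta$. Put $G=\Theta\Theta^\top$, $\Sigma=\Theta^\top\Theta$ and $r=n\wedge d$. For a permutation matrix $P$, define
$$\Gamma(f)=\|f(G)-Pf(G)P^\top\|_F,\qquad f_\mu(x)=\sqrt{x+\mu},\qquad h_\mu(x)=\frac{x}{\sqrt{x+\mu}} .$$

**Lemma 1.** *(a) If $|f(x)-f(y)|\le\sum_j|g_j(x)-g_j(y)|$ for all $x,y\ge0$, then $\Gamma(f)\le\sum_j\Gamma(g_j)$. In particular, $\Gamma(f_\mu)\le\Gamma(h_\mu)$. This holds for any positive semidefinite $G$.*

*(b) If $P$ moves $k$ indices and $\mu>0$, then $\mathsf d_{\rm iso}(P\Theta,\Theta)^2\le8\Gamma(f_\mu)^2+4\Gamma(f_\mu)\sqrt{\mu(k\wedge d)}$.*

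Let $U$ be the projection on the column space of $\Theta$, and let
$$\mathcal G=\big\{\zeta\in\mathbb C^{n\times d}:\ \|\zeta^\top\zeta\|\le\lambda_0/12,\ \ \|U\zeta\|\le\sqrt{\lambda_0}/12,\ \ \|\zeta\|\le\ell\sqrt{\lambda_0}\big\}.$$
Lipschitz constants refer to the Frobenius norm.

**Lemma 2.** *If $K$ is large enough, then $\mathbb P(\zeta\notin\mathcal G)\le C/n$. Let $\lambda\ge\lambda_0$ and $W=W_\lambda(\Theta+\zeta)$. On $\mathcal G$ we have $\|W\|\lesssim\lambda^{-1/2}$ and $\|\Theta W\|\lesssim1$. The maps $\zeta\mapsto\Theta W$ and $\zeta\mapsto\Theta W\Theta^\top$ are Lipschitz on $\mathcal G$, with constants $C\ell\lambda^{-1/2}$ and $C\ell$. Moreover,*
$$\mathbb E[\Theta W\Theta^\top\mid\zeta\in\mathcal G]=\gamma\,h_\lambda(G).$$

**Lemma 3.** *Let $\zeta,\zeta'$ be independent standard Gaussian vectors, each conditioned on a given set of probability at least $1/2$. Let $M(\cdot)$ be a $\beta$-Lipschitz map from this set into a $p$-dimensional subspace of a Euclidean space, and let $T$ be an orthogonal map of that Euclidean space. Put $M=M(\zeta)$, $M'=M(\zeta')$ and $\Delta=\|(I-T)\mathbb EM\|$. For $t\ge1$, with probability at least $1-Ce^{-t}$,*
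$$\|(I-T)M\|+\|(I-T^\top)M'\|\lesssim\Delta+\beta\sqrt{p+t},$$
$$\langle M',(I-T)M\rangle\ge\Delta^2/2-C\beta\sqrt t\,\big(\Delta+\beta\sqrt{p+t}\big).$$

**Lemma 4.** *Fix $F,F'\in\mathbb R^{q\times d}$ and $M,M'\in\mathbb R^{n\times q}$. Let $TM=PM\tilde P^\top$ with $P,\tilde P$ orthogonal. Let $\xi,\xi'$ be independent standard Gaussian $n\times d$ matrices. For $t\ge1$, with probability at least $1-Ce^{-t}$, replacing $M,M'$ by $M+\xi F^\top,\ M'+\xi'F'^\top$ changes $\langle M',(I-T)M\rangle$ by at most a constant times*
$$\sqrt t\,\big(\|((I-T)M)F'\|_F+\|((I-T^\top)M')F\|_F\big)+\sqrt{nt}\,\big(\|F'^\top F\|_F+\|F'^\top\tilde PF\|_F\big)+t\|F\|\|F'\| .$$

Now assume $d^2>n\log n$, and put $t=2n\log n$. Then
$$t\le2r^2,\qquad \ell^4\asymp n/r,\qquad\lambda_0\asymp d\ell^2.$$
Condition on $\zeta,\zeta'\in\mathcal G$. Fix $P=P_\pi$ and let $TM=PMP^\top$. Since $\Phi(P\mathcal X)=T\Phi(\mathcal X)$, the permutation $\pi$ can be a minimizer only if $\langle\Phi',(I-T)\Phi\rangle\le0$. Set
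$$\Delta=\gamma\,\Gamma(h_{\lambda_0}),\qquad\varepsilon=\ell\sqrt t\,(\Delta+\ell r),$$
and note that $\sqrt{nrt}+\ell^2t\lesssim\varepsilon$. We introduce the three sources of noise in turn. Unless stated otherwise, each bound fails with probability at most $Ce^{-t}$.

*Step 1: the weights.* Let $W=\mathrm{Re}\,W_{\lambda_0}(N)$, a symmetric matrix, and $M=\Theta W\Theta^\top$. Lemmas 2 and 3 with $p=r^2$ give
$$\langle M',(I-T)M\rangle\ge\Delta^2/2-C\varepsilon,\qquad\|(I-T)M\|_F+\|(I-T^\top)M'\|_F\lesssim\Delta+\ell r .$$

*Step 2: the noise $\xi_2$.* The matrix $F_0=\Theta W$ has rank at most $r$ and norm $O(1)$. By Lemma 4, replacing $M,M'$ by $M+\xi_2F_0^\top$ and its primed version changes the inner product by $O(\varepsilon)$. Transposition commutes with $T$. Hence $M_1=M+F_0\xi_2^\top=\Theta WX_2^\top$ satisfies
$$\langle M_1',(I-T)M_1\rangle\ge\Delta^2/2-C\varepsilon .$$

*Step 3: the noise $\xi_1$.* We have $\Phi=M_1+\xi_1F^\top$ with $F=F_0+\xi_2W$. Outside an event of probability $C/n$ that does not depend on $P$, we have $\|\xi_2\|^2+\|\xi_2'\|^2\lesssim n+d$. Then $F$ and $F'$ have operator norm $O(\ell)$ and Frobenius norm $O(\ell\sqrt r)$.

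Apply (G1) to one of $\xi_2,\xi_2'$, conditionally on the other and on the weights. For $O\in\{I,P,P^\top\}$, this gives
$$\|F_0\xi_2^\top OF'\|_F+\|F_0'\xi_2'^\top OF\|_F\lesssim\ell r$$
and
$$\|F'^\top OF\|_F\le\|F_0'^\top OF_0\|_F+\|W'\xi_2'^\top OF_0\|_F+\|F'^\top O\xi_2W\|_F\lesssim\sqrt r+\frac{\ell(\sqrt{rd}+\sqrt t)}{\sqrt{\lambda_0}}\lesssim\sqrt r .$$
The first bound and Step 1 imply
$$\|((I-T)M_1)F'\|_F+\|((I-T^\top)M_1')F\|_F\lesssim\ell(\Delta+\ell r).$$
Lemma 4 now yields $\langle\Phi',(I-T)\Phi\rangle\ge\Delta^2/2-C\varepsilon$.

*Conclusion.* The last expression is positive when $\Delta^2\ge B$, where $B$ is a large constant times $\ell^2r\sqrt t$. Take a union bound over the $n!$ permutations. With probability at least $1-C/n$, the matrix $P$ of $\pi^{\rm SG}$ satisfies $\Gamma(f_{\lambda_0})^2\le\Delta^2\le B$. Since $B\lesssim\lambda_0r$, Lemma 1(b) gives
$$\mathsf d_{\rm iso}(P\Theta,\Theta)^4\lesssim\lambda_0rB\asymp ndr\sqrt t\asymp n^2\psi_1^4 .\qquad∎$$

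### Proof of Theorem 3

Let $P\neq I$ move exactly the set $S$, of size $k$. Take $\mu,\lambda$ as in Section 3, and let $TM=PM\,\mathrm{diag}(P,P)^\top$. Since $P$ commutes with $\Pi_S$, we have $\Phi_S(P\mathcal X)=T\Phi_S(\mathcal X)$. So the identity beats this permutation if and only if $\langle\Phi_S',(I-T)\Phi_S\rangle>0$. Define
$$\mathcal G_S=\mathcal G\cap\{\|\Pi_S\zeta\|\le\sqrt\mu/12\}.$$

**Lemma 5.** *If $K$ is large enough, then $\zeta\in\bigcap_S\mathcal G_S$ with probability at least $1-C/n$. On $\mathcal G_S$, the matrix $F=F_S(\Theta+\zeta)$ satisfies $\|F\|\lesssim\Lambda$, and $M=\Theta F^\top$ is a $C\ell\Lambda$-Lipschitz function of $\zeta$. Moreover,*
$$\Delta:=\big\|(I-T)\,\mathbb E[M\mid\zeta\in\mathcal G_S]\big\|_F\gtrsim\Gamma(f_\mu).$$

Put $t=2k\log n$. The matrix $F$ has at most $2k$ nonzero rows, so $M$ lies in a fixed space of dimension at most $p=2rk$. Since $r+\log n\le\bar d\wedge2n$, we have $\ell^4(p+t)\lesssim nk$.

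Condition on $\zeta,\zeta'\in\mathcal G_S$. Apply Lemma 3, and then Lemma 4 with the bound $\|F'^\top OF\|_F\lesssim\Lambda^2\sqrt k$, valid for every orthogonal $O$. With probability at least $1-Ce^{-t}$,
$$\langle\Phi_S',(I-T)\Phi_S\rangle\ge\Delta^2/2-C\ell\Lambda\sqrt t\,\Delta-C\Lambda^2\sqrt{nkt}.$$
As $\ell^2t\lesssim\sqrt{nkt}$, this is positive when $\Gamma(f_\mu)^2\ge B$, where $B$ is a large constant times $\Lambda^2k\sqrt{n\log n}$.

Suppose instead that $\Gamma(f_\mu)^2<B$. We have
$$\mu(k\wedge d)/k\lesssim d+(k\wedge d)\log(en/k)\lesssim d\Lambda,$$
so Lemma 1(b) gives
$$\kappa_{\rm iso}(\Theta)^2\lesssim\Lambda^2\sqrt{n\log n}+\Lambda^{3/2}d^{1/2}(n\log n)^{1/4}.$$
This contradicts the hypothesis. At most $n^k$ permutations move $k$ indices, so the identity beats all others except with probability $C/n+C\sum_{k\ge2}n^{-k}$. ∎

### Proof of Theorem 2

We use the following form of Fano's inequality.

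**Lemma 6.** *Let $\pi$ be uniform on $\mathfrak S_m$, with $m$ at least an absolute constant $m_0$. Suppose that its mutual information with the data is at most $(m\log m)/40$. Then any guess of $(\pi(1),\dots,\pi(m))$ has an expected proportion of errors of at least $0.45$.*

The next lemma settles the case $d^2\le n\log n$, both here and in Theorem 6.

**Lemma 7.** *Let $n\ge n_0\vee4d$. For every estimator there are parameters with $A=I$, $b=0$, $\kappa_{\rm aff}(\Theta)\ge c\psi_0$ and Hamming risk larger than $1/12$.*

Suppose now that $d^2>n\log n$. Let $K_1$ be a large absolute constant. If $d\le K_1n$, put $B=0$. Otherwise put $B=\Omega/(6\sqrt n)$, where $\Omega$ is a symmetric matrix of independent random signs with zero diagonal, conditioned on $\|\Omega\|\le3\sqrt n$. The conditioning event has probability tending to one.

With an independent standard Gaussian $n\times d$ matrix $Z$ and a small constant $c_1$, set
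$$\Theta=s\,(I+B)^{1/2}Z,\qquad s^4=c_1\frac{\sqrt{n\log n}}{n+d}.$$
Let $A$ be Haar distributed on $O(d)$, let $b=0$, and let $\pi^*$ be uniform, all independently.

**Lemma 8.** *The mutual information between $\pi^*$ and $(X,Y)$ is at most $C+C(n+d)^2s^8$.*

**Lemma 9.** *If $K_1$ is large enough, then $\kappa_{\rm iso}(\Theta)\gtrsim s\sqrt d$ with probability at least $0.9$.*

For small $c_1$, Lemmas 6 and 8 show that the Bayes risk is at least $0.45$. Restricting the prior to the event of Lemma 9 leaves a risk of at least $0.35$. Finally, $s\sqrt d\asymp\psi_1$. ∎

### Proof of Theorem 4

Let $y=(0,0,1,2,\dots,n-2)^\top$, $e=(e_1-e_2)/\sqrt2$ and $p=d-1$. Draw $g$ uniformly from the unit sphere of $\mathcal V=\{e_1,e_2,\mathbf 1,y\}^\perp$. Independently, draw $v,v'$ uniformly from $\{\pm p^{-1/2}\}^p$. For $a>0$ and a large number $R$, put
$$\Theta=\big[Ry,\ a(e+g)v^\top\big].$$
Let $A$ be an orthogonal map fixing the first axis and sending $v$ to $v'$, and let $b=0$. The mean of $Y$ is $[Ry,\ a(\pm e+g)v'^\top]$, with the plus sign for $\pi^*=id$ and the minus sign for $\pi^*=(1\,2)$.

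*Separation.* The only isometric symmetries of the configuration $[y,0]$ are $id$ and $(1\,2)$. For any other $\pi$, therefore, $\mathsf d_{\rm iso}(P_\pi\Theta,\Theta)\to\infty$ as $R\to\infty$, uniformly in $g,v$. For $\pi=(1\,2)$, the vector $-e+g$ is orthogonal to $\mathbf 1$ and to the columns of $\Theta$, so $\mathsf d_{\rm iso}(P_\pi\Theta,\Theta)^2\ge2a^2$. Hence $\kappa_{\rm iso}(\Theta)\ge a$ for large $R$.

*Indistinguishability.* Only the last $p$ columns are informative. Their components along $e$ are noisy versions $x_0$ of $av$ and $y_0$ of $\pm av'$. Their components in $\mathcal V$ are noisy versions of $agv^\top$ and $agv'^\top$. Let $\mathsf P_\pm$ be the joint laws of these observations.

The law of $(x_0,y_0)$ does not depend on the sign. Let $\mathsf R$ keep this law and replace the components in $\mathcal V$ by independent pure noise. Let $q$ be the inner product of two independent draws from the posterior of $v$ given $x_0$. Let $q'$ and $\tilde g$ be independent copies of $q$ and $g$. Then
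$$1+\chi^2(\mathsf P_\pm\|\mathsf R)=\mathbb E\exp\big(a^2\langle g,\tilde g\rangle(q+q')\big)\le\big(\mathbb E\exp(2a^4q^2/n)\big)^2,$$
because $\langle g,\tilde g\rangle$ is sub-Gaussian with variance proxy $1/(n-4)$.

If $a^4=c_1n$ with $c_1$ small, the right side is at most $5/4$, since $|q|\le1$.

Now take $a^4=c_1p\sqrt n$ and put $\beta=a^2/p$. The variable $q$ is an average of $p$ i.i.d. signs, with mean
$$\mathbb E\tanh^2(\sqrt\beta\,x_{0,1})\le1\wedge\beta(1+\beta)\le2\beta.$$
Therefore $2a^4q^2/n\le16c_1^2+4c_1p(q-\mathbb Eq)^2$. By Hoeffding's lemma, the right side of the $\chi^2$ bound is again at most $5/4$ for small $c_1$.

With either choice of $a$, each of $\mathsf P_\pm$ is within total variation distance $1/4$ of $\mathsf R$. Every test of the sign thus has average error at least $1/4$. ∎

### Proof of Theorem 6

By Lemma 7 we may assume $d^2>n\log n$, so $d$ is large. For a measure $\nu$ on $[0,1]^4$, let $\nu^{\rm sw}$ be its image under the exchange of the last two coordinates.

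**Lemma 10.** *For every integer $k\ge2$, there is a probability measure $\nu$ on $\{(1,0,1,0)\}\cup[k^{-2},1]^4$ that gives mass at least $1/162$ to $(1,0,1,0)$ and has the same moments of degree at most $k$ as $\nu^{\rm sw}$.*

*Construction.* Take $k=\lceil2\log_2d\rceil$, so that $4k\le L$. Put
$$m=\lfloor n/2\rfloor,\qquad q=\lfloor d/100\rfloor,\qquad\tau=\tfrac14\sqrt{(d-1)(m-2)},\qquad z=(1,\dots,m)^\top,$$
and let $\mathcal V=\{\mathbf 1,z\}^\perp\subset\mathbb R^m$. For each $j\le q$, draw independently $a_j\sim\nu$, a uniform unit vector $g_j\in\mathcal V$, and uniform unit vectors $v_{j1},\dots,v_{j4}\in\mathbb R^{d-1}$. For a large number $R$, set
$$\Theta_h=\sum_{j\le q}\sqrt{\tau a_{jh}}\;g_jv_{jh}^\top\quad(h=1,\dots,4),\qquad \Theta=\begin{pmatrix}Rz&\Theta_1\\-Rz&\Theta_2\end{pmatrix},\qquad\tilde\Theta=\begin{pmatrix}Rz&\Theta_3\\-Rz&\Theta_4\end{pmatrix},$$
with a zero row appended if $n$ is odd.

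Let $P_0$ exchange the two halves. Under the first hypothesis, $Y$ has mean $\tilde\Theta$. Under the second, it has mean $P_0\tilde\Theta\,\mathrm{diag}(-1,1,\dots,1)$. The law of the data under the second hypothesis is obtained from the first by replacing $\nu$ with $\nu^{\rm sw}$.

*The parameters belong to the class.* Let $\mathcal J=\{j:a_j=(1,0,1,0)\}$. With probability at least $0.99$, we have $|\mathcal J|\ge q/200$, and the three matrices with columns $(g_j)_j$, $(v_{j1},v_{j2})_j$ and $(v_{j3},v_{j4})_j$ have singular values in $[1/2,2]$.

On this event, consider the linear map sending $v_{jh}$ to $(a_{j,h+2}/a_{jh})^{1/2}v_{j,h+2}$ for $h=1,2$, with $0/0=1$. Extend it by an isometry between the orthogonal complements, and let it fix the first axis. This gives $A\in\mathcal A_{4k}$ with $\tilde\Theta=\Theta A$. The two hypotheses thus correspond to $P_{\pi^*}=I$ and $P_{\pi^*}=P_0$.

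Let $Ry$ be the first column of $\Theta$. If $P\notin\{I,P_0\}$, then $Py\notin\mathrm{span}(\mathbf 1,y)$, because $y$ is centered and has distinct entries. Almost surely, $Py$ also lies outside the span of $\mathbf 1$, $y$ and the vectors $(g_j,0),(0,g_j)$. So, for large $R$, all these permutations satisfy $\mathsf d_{\rm aff}(P\Theta,\Theta)\ge\sqrt n\,\psi_2$ with probability at least $0.99$.

For $P_0$, let $\Pi$ be the projection on $\mathcal V\cap\{g_j:j\notin\mathcal J\}^\perp$. Applying $\Pi$ to the second half annihilates $\mathbf 1$ and every column of $\Theta$. Hence
$$\mathsf d_{\rm aff}(P_0\Theta,\Theta)^2\ge\|\Pi\Theta_1\|_F^2\ge\frac\tau4\sum_{j\in\mathcal J}\|\Pi g_j\|^2\ge\frac{\tau|\mathcal J|}{16}\gtrsim n\psi_2^2 .$$
Altogether, $A\in\mathcal A_L$ and $\kappa_{\rm aff}(\Theta)\gtrsim\psi_2$ with probability at least $0.98$.

*Indistinguishability.* Consider a single index $j$, which we omit. Let $\mathcal L_a$ be the likelihood ratio, against pure noise, of noisy observations of the four matrices $\sqrt{\tau a_h}\,gv_h^\top$, averaged over $g$ and the $v_h$. With tildes denoting independent copies of $g$ and $v_h$, the inner product in $L^2$ of the noise is
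$$\langle\mathcal L_a,\mathcal L_{a'}\rangle=\mathbb E\exp\Big(\tau\langle g,\tilde g\rangle\sum_{h=1}^4\sqrt{a_ha_h'}\,\langle v_h,\tilde v_h\rangle\Big)=\sum_{\beta\in\mathbb N^4}c_\beta\,a^\beta a'^\beta .$$
Odd powers vanish by symmetry, and $c_\beta\ge0$. Evaluating at $a_ha_h'=2$ gives
$$\sum_\beta c_\beta2^{|\beta|}\le\mathbb E\exp\Big(\frac{4\tau^2\langle g,\tilde g\rangle^2}{d-1}\Big)\le\Big(1-\frac{8\tau^2}{(d-1)(m-2)}\Big)^{-1/2}\le2 .$$
Since the moments agree up to degree $k$,
$$\Big\|\int\mathcal L_a\,(\nu-\nu^{\rm sw})(da)\Big\|_{L^2}^2\le\sum_{|\beta|>k}c_\beta\le2^{-k}.$$

Now change the law of $a_j$ from $\nu$ to $\nu^{\rm sw}$, one index at a time. The other components are independent additive terms, so each change moves the law of the data by at most $2^{-k/2}$ in total variation. The total is at most $q2^{-k/2}\le0.01$.

The two permutations are at Hamming distance at least $1-1/n$. The minimax risk is therefore at least $0.99(1-1/n)/2-0.02>1/12$. ∎

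## 8. Proofs of the Lemmas

**Proof of Lemma 1.** Let $(u_i)$ be an orthonormal eigenbasis of $G$, with eigenvalues $x_i$. Put $p_{ij}=\langle u_i,Pu_j\rangle^2$. Then
$$\Gamma(f)^2=\sum_{i,j}\big(f(x_i)-f(x_j)\big)^2p_{ij}.$$
Together with $h_\mu'\ge f_\mu'>0$, this proves (a).

For (b), the matrices $\Theta^\top P\Theta$ and $G^{1/2}PG^{1/2}$ have the same nuclear norm, which is at least $\mathrm{tr}(G^{1/2}PG^{1/2}P^\top)$. Hence
$$\mathsf d_{\rm iso}(P\Theta,\Theta)^2\le2\,\mathrm{tr}\,G-2\|\Theta^\top P\Theta\|_*\le\Gamma(f_0)^2 .$$
If $x\vee y\ge\mu$, then $(\sqrt x-\sqrt y)^2\le8(f_\mu(x)-f_\mu(y))^2$. Otherwise, $(\sqrt x-\sqrt y)^2\le|x-y|\le\sqrt{8\mu}\,|f_\mu(x)-f_\mu(y)|$.

The sum of the $p_{ij}$ over pairs with $x_i\ne x_j$ is at most $\|P-I\|_F^2=2k$. It is also at most $2d$, since $(p_{ij})$ is doubly stochastic and $G$ has rank at most $d$. The Cauchy–Schwarz inequality concludes. ∎

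**Proof of Lemma 2.** We have
$$\zeta^\top\zeta=(\xi_3^\top\xi_3-n)-(\eta_4^\top\eta_4-n)+\mathrm i(\xi_3^\top\eta_4+\eta_4^\top\xi_3).$$
Apply (G2) with $t=\log n$ to $[\xi_3,\eta_4]$ and to its projection by $U$. With probability at least $1-C/n$,
$$\|\zeta^\top\zeta\|\lesssim\bar d\ell^2,\qquad\|U\zeta\|^2\lesssim\bar d,\qquad\|\zeta\|^2\lesssim\bar d\ell^4.$$
This proves the first claim.

*Norms.* Put $v=\lambda+u^2$ and $D_v=(\Sigma+v)^{-1/2}$, so that $\|D_v\|\le v^{-1/2}$ and $\|\Theta D_v\|\le1$. On $\mathcal G$,
$$(N^\top N+v)^{-1}=D_v(I+E_v)^{-1}D_v,\qquad E_v=D_v(\Theta^\top\zeta+\zeta^\top\Theta+\zeta^\top\zeta)D_v,\qquad\|E_v\|\le\tfrac14\sqrt{\lambda/v}.$$
Therefore
$$W=\gamma(\Sigma+\lambda)^{-1/2}+\int_0^\infty D_v\big((I+E_v)^{-1}-I\big)D_v\,du .$$
Both norm bounds follow from $\int_0^\infty du/v=\gamma\lambda^{-1/2}$.

*Lipschitz bounds.* Take $\zeta,\tilde\zeta\in\mathcal G$ and $H=\zeta-\tilde\zeta$. Then
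$$E_v-\tilde E_v=D_v(\Theta^\top H+H^\top\Theta)D_v+D_v(\zeta^\top H+H^\top\tilde\zeta)D_v .$$
The two terms have Frobenius norm at most $2\|H\|_F/\sqrt v$ and $2\ell\sqrt\lambda\,\|H\|_F/v$. The resolvent identity and the bound on $\|E_v\|$ give
$$(N^\top N+v)^{-1}-(\tilde N^\top\tilde N+v)^{-1}=-D_v^2(\Theta^\top H+H^\top\Theta)D_v^2+D_vB_vD_v,\qquad\|B_v\|_F\lesssim\frac{\ell\sqrt\lambda}{v}\|H\|_F .$$
After left multiplication by $\Theta$, the right side has Frobenius norm $O(\ell\|H\|_F/v)$. Integrating proves the claim on $\Theta W$.

For $\Theta W\Theta^\top$, the term containing $B_v$ contributes $O(\ell\|H\|_F)$. What remains is $\int_0^\infty\Theta D_v^2\Theta^\top HD_v^2\Theta^\top du$ and its transpose. Let $s_i$ be the singular values of $\Theta$. In the singular bases, this integral multiplies the entry $H_{ij}$ by
$$\int_0^\infty\frac{s_i^2}{s_i^2+v}\cdot\frac{s_j}{s_j^2+v}\,du\le\gamma .$$
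Its Frobenius norm is thus at most $\gamma\|H\|_F$.

*Mean.* If $\zeta\in\mathcal G$ and $z$ is a complex number with $|z|\le1$, then $z\zeta\in\mathcal G$. By the estimates above, $z\mapsto W_\lambda(\Theta+z\zeta)$ is continuous on the closed unit disc and holomorphic inside. Its average over $|z|=1$ is therefore $W_\lambda(\Theta)$.

The law of $\zeta$ conditioned on $\mathcal G$ is invariant under multiplication by any $z$ with $|z|=1$. Hence $\mathbb E[W\mid\zeta\in\mathcal G]=\gamma(\Sigma+\lambda)^{-1/2}$. Finally, $\Theta(\Sigma+\lambda)^{-1/2}\Theta^\top=h_\lambda(G)$. ∎

**Proof of Lemma 3.** A real $\beta$-Lipschitz function on the given set extends to the whole space with the same constant. Conditioning at most doubles probabilities. By (G1), such a function therefore has conditional variance $O(\beta^2)$, and lies within $C\beta\sqrt t$ of its conditional mean with conditional probability at least $1-Ce^{-t}$.

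Let $m=\mathbb EM$. Applying this fact to the coordinates of $M$ gives $\mathbb E\|M-m\|^2\lesssim\beta^2p$. Applying it to $\|M-m\|$ gives $\|M-m\|\lesssim\beta\sqrt{p+t}$, and likewise for $M'$. As $\|(I-T^\top)m\|=\Delta$, the first claim follows. For the second, write
$$\langle M',(I-T)M\rangle=\Delta^2/2+\langle(I-T^\top)m,M-m\rangle+\langle M'-m,(I-T)M\rangle .$$
Apply the same fact to the two inner products, the last one conditionally on $\zeta$. ∎

**Proof of Lemma 4.** The change equals
$$\langle\xi',((I-T)M)F'\rangle+\langle\xi,((I-T^\top)M')F\rangle+\langle\xi',\ \xi F^\top F'-P\xi F^\top\tilde P^\top F'\rangle .$$
The first two terms are centered Gaussian variables. For the last one, use (G3): the operator $\xi\mapsto P\xi B$ has Frobenius norm $\sqrt n\|B\|_F$ and operator norm $\|B\|$. ∎

**Proof of Lemma 5.** For the probability bound, apply (G2) with $t=3k\log(en/k)$ to each of the at most $(en/k)^k$ sets of size $k$, and sum over $k$. Note also that $\mu\ge K\bar d$, so $1\le\lambda/\mu\le1+\ell^2$.

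*The first block.* This is the real part of $\Pi_S\Theta W_\lambda+\Pi_S\zeta W_\lambda$. Since $\|\Pi_S\zeta\|\le\sqrt\lambda$, Lemma 2 shows that it has norm $O(1)$ and that its contribution to $M$ is $C\ell$-Lipschitz.

*The second block.* In this part, put
$$v=\mu+u^2,\qquad a_v=1\wedge\sqrt{\lambda/v},\qquad D_v=\Big(\Theta^\top\Pi_S\Theta+\frac v\lambda(\Sigma+\lambda)\Big)^{-1/2}.$$
Then $\|D_v\|\le v^{-1/2}$, $\|\Theta D_v\|\le\sqrt{\lambda/v}$ and $\|\Pi_S\Theta D_v\|\le a_v$. On $\mathcal G_S$, it follows that $\|\Pi_SND_v\|\le2a_v$ and $\|ND_v\|\le2\ell\sqrt{\lambda/v}$. The integrand of $V_S(N)$ is $D_v(I+E_v)^{-1}D_v$, where
$$E_v=D_v\Big(N^\top\Pi_SN-\Theta^\top\Pi_S\Theta+\frac v\lambda(N^\top N-\Sigma)\Big)D_v .$$
Expanding $N=\Theta+\zeta$ produces six terms, each of norm at most $1/12$. So $\|E_v\|\le1/2$, and
$$\|\Pi_SNV_S(N)\|\lesssim\int_0^\infty a_vv^{-1/2}du\lesssim1+\log(\lambda/\mu)\lesssim\Lambda .$$
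The same norm bounds show that $\zeta\mapsto E_v$ is Lipschitz on $\mathcal G_S$ with constant $C(v^{-1/2}+\ell\lambda^{-1/2})$. Hence the Lipschitz constant of $\Theta V_S(N)N^\top\Pi_S$ is at most
$$C\int_0^\infty\sqrt{\lambda/v}\,\Big[(v^{-1/2}+\ell\lambda^{-1/2})a_v+v^{-1/2}\Big]du\lesssim\sqrt{\lambda/\mu}+\ell\Lambda\lesssim\ell\Lambda .$$

*The mean.* The mean value argument of Lemma 2 applies to $\mathcal G_S$, so the conditional mean of $M$ is its value at $\zeta=0$. Put $B=I+\Sigma/\lambda$ and $\tilde G=\Theta B^{-1}\Theta^\top=\lambda G(G+\lambda)^{-1}$. We have the identity
$$(\Theta^\top\Pi_S\Theta+vB)^{-1}\Theta^\top\Pi_S=B^{-1}\Theta^\top\Pi_S(\Pi_S\tilde G\Pi_S+v)^{-1}.$$
The conditional mean is therefore $\gamma[m_1,m_2]$, with
$$m_1=h_\lambda(G)\Pi_S,\qquad m_2=\tilde G\Pi_S(\Pi_S\tilde G\Pi_S+\mu)^{-1/2}.$$

The matrix $h_\lambda(G)-Ph_\lambda(G)P^\top$ is symmetric and vanishes on $S^c\times S^c$. Thus
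$$\Gamma(h_\lambda)\le\sqrt2\,\|m_1-Pm_1P^\top\|_F.\tag{2}$$

Next, let $H=\tilde G+\mu$. In blocks indexed by $S$ and $S^c$, write $H=ZZ^\top$ with
$$Z=\begin{pmatrix}H_{SS}^{1/2}&0\\H_{S^cS}H_{SS}^{-1/2}&Z_0\end{pmatrix},$$
where $Z_0$ is the square root of the Schur complement. Conjugation by $P$ leaves the second block column unchanged. The lower left block of $Z$ equals that of $m_2$. The upper left block is $f_\mu(\tilde G_{SS})$ in $Z$ and $h_\mu(\tilde G_{SS})$ in $m_2$. Lemma 1(a), applied to $\tilde G_{SS}$, gives
$$\|Z-PZP^\top\|_F\le\|m_2-Pm_2P^\top\|_F.$$

The inequality of Araki and Yamagami (1981) states that $\|(ZZ^\top)^{1/2}-(Z'Z'^\top)^{1/2}\|_F\le\sqrt2\,\|Z-Z'\|_F$ for square matrices $Z,Z'$. Take $Z'=PZP^\top$ and put $\varphi(x)=(\lambda x/(x+\lambda)+\mu)^{1/2}$, so that $H^{1/2}=\varphi(G)$. We obtain
$$\Gamma(\varphi)\le\sqrt2\,\|m_2-Pm_2P^\top\|_F.\tag{3}$$

Finally, $\varphi$ and $h_\lambda$ are increasing, with $f_\mu'\le4\varphi'$ on $[0,\lambda]$ and $f_\mu'\le4h_\lambda'$ on $[\lambda,\infty)$. By Lemma 1(a), (2) and (3), $\Gamma(f_\mu)\le4\Gamma(\varphi)+4\Gamma(h_\lambda)\lesssim\Delta$. ∎

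**Proof of Lemma 6.** A fixed guess agrees with $\pi$ in at least $j=\lceil m/2\rceil$ places with probability at most $\binom mj(m-j)!/m!=1/j!$. By Fano's inequality, a guess based on the data does so with probability at most
$$\frac{(m\log m)/40+\log2}{\log j!}.$$
This is at most $0.1$ for large $m$. ∎

**Proof of Lemma 7.** Let $m=\lfloor n/2\rfloor\wedge\lfloor m_0e^d\rfloor$, so that $\log m\asymp d\wedge\log n$. Form $\lfloor n/(2m)\rfloor$ disjoint blocks of $m$ indices. They cover between $n/4$ and $n/2$ indices.

In each block, independently, let $\pi^*$ act uniformly, and draw the features i.i.d. from a Gaussian law with covariance $s^2I$. Here $s^4=c_1(\log m)/d\le1$, with $c_1$ small. Put $\rho=s^2/(1+s^2)$. The mutual information in a block is at most the divergence of two matched samples from two independent ones, namely
$$-\tfrac{md}2\log(1-\rho^2)\le c_1m\log m .$$
So Lemma 6 applies to each block.

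Since $\mathbb P(\chi^2_d\le\epsilon d)\le(e\epsilon)^{d/2}$ and $m\le m_0e^d$, with probability at least $0.9$ the features of a block are $cs\sqrt d$-separated and lie in a fixed large ball around their mean. Condition each block on this event, and choose the means of the blocks far apart. The Bayes risk is then at least $(0.45-0.1)/4>1/12$. The features in the blocks lie in a bounded set and are at mutual distances $\gtrsim\psi_0$.

At least $2d$ indices remain, and $\pi^*$ fixes them. Give them distinct features $Ru_i$, with at least two of the $u_i$ on each positive coordinate half-axis and none elsewhere. Choose them so that the ratio of the farthest to the nearest differs from one axis to another. As $R\to\infty$, the matrix $\Theta/R$ tends to the configuration $\Theta_\infty$ formed by the $u_i$ and a multiple point at the origin.

An affine map permuting the rows of $\Theta_\infty$ is invertible, because these rows affinely span $\mathbb R^d$. It fixes the only multiple point, so it is linear. It therefore permutes the axes and preserves their ratios, which forces it to be the identity. Thus $\mathsf d_{\rm aff}(P\Theta,\Theta)\to\infty$ whenever $P$ moves one of the remaining indices. Here we used that the projection on the column space of $[\mathbf 1,\Theta]$ converges to that of $[\mathbf 1,\Theta_\infty]$, which has full rank.

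For any other $P$, the columns of $(P-I)\Theta$ do not depend on $R$ and are orthogonal to those of $[\mathbf 1,\Theta_\infty]$. Hence $\mathsf d_{\rm aff}(P\Theta,\Theta)\to\|(P-I)\Theta\|_F$. Both limits are uniform over the support of the prior, so $\kappa_{\rm aff}(\Theta)\gtrsim\psi_0$ for large $R$. ∎

**Proof of Lemma 8.** We use a second moment under Haar rotations, as Wang and Hu (2026) do for Gaussian databases.

Let $\mathsf P$ be the law of $(X,Y)$ given $\pi^*=id$. Let $\mathsf P'$ be the law obtained when $Y$ uses the same $B$ but an independent copy of $Z$. Let $\mathsf R$ be the law with i.i.d. $\mathcal N(0,1+s^2)$ entries. Since $\mathsf R$ is permutation invariant, the mutual information is at most $\mathrm{KL}(\mathsf P\|\mathsf R)$. By the Donsker–Varadhan inequality,
$$\mathrm{KL}(\mathsf P\|\mathsf R)=\mathrm{KL}(\mathsf P\|\mathsf P')+\mathbb E_{\mathsf P}\log\frac{d\mathsf P'}{d\mathsf R}\le2\,\mathrm{KL}(\mathsf P\|\mathsf P')+\log\big(1+\chi^2(\mathsf P'\|\mathsf R)\big).$$
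Recall that, for symmetric $E,\tilde E$ of small norm, the likelihood ratios of $\mathcal N(0,I+E)$ and $\mathcal N(0,I+\tilde E)$ against $\mathcal N(0,I)$ have inner product $\det(I-E\tilde E)^{-1/2}$.

For the first term, convexity allows us to condition on $B$. In an eigenbasis of $B$ and after standardization, the $n$ pairs of rows are independent given $A$, with cross-covariances $\rho_iA$ and $0\le\rho_i\le2s^2$. Conditionally on $B$, we thus have
$$1+\chi^2(\mathsf P\|\mathsf P')=\int_{O(d)}\prod_{i=1}^n\det(I-\rho_i^2Q)^{-1}\,dQ .$$
By the Molien–Weyl formula, this is the multigraded Hilbert series of the $O(d)$-invariant polynomials of $n$ vectors, evaluated at $(\rho_i^2)_i$. These invariants are generated by the pairwise inner products (Weyl, 1939). The series is therefore at most
$$\prod_{i\le j}(1-\rho_i^2\rho_j^2)^{-1}\le\exp(Cn^2s^8).$$

The second term vanishes if $B=0$. Otherwise, put $\rho=s^2/(1+s^2)$. Under $\mathsf P'$ and given $B$, the $2d$ columns are i.i.d. $\mathcal N(0,(1+s^2)(I+\rho B))$. With an independent copy $\tilde B$ of $B$,
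$$1+\chi^2(\mathsf P'\|\mathsf R)=\mathbb E\det(I-\rho^2B\tilde B)^{-d}\le e^{nd\rho^4}\,\mathbb E\,e^{d\rho^2\mathrm{tr}(B\tilde B)}\le4e^{nd\rho^4+d^2\rho^4}.$$
We used $-\log\det(I-M)\le\mathrm{tr}\,M+\|M\|_F^2$ for $\|M\|\le1/2$. We then removed the conditioning, at the cost of the factor 4, and applied Hoeffding's lemma. ∎

**Proof of Lemma 9.** Recall that $d\ge\sqrt{n\log n}$. All the events below have probability tending to one, uniformly in $d$. Let $G=\Theta\Theta^\top$. For $\pi$ with $|\pi|=k\ge2$, put $P=P_\pi$ and $D=G-PGP^\top$. We first show that, for all such $\pi$ simultaneously,
$$\|D\|_F\gtrsim s^2\sqrt{kd(n+d)}.\tag{4}$$

Taking alternate elements in the cycles of $\pi$, choose a set $S_0$ of size $\lceil k/8\rceil$ that is disjoint from $\pi(S_0)$. Let $S_1$ be the complement of $S_0\cup\pi^{-1}(S_0)$, so $|S_1|\ge n/2$. If $i\in S_0$ and $j\in S_1$, none of $j,\pi(i),\pi(j)$ belongs to $S_0$.

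*Case 1: $d\le K_1n$.* We may assume that $\|Z\|^2\lesssim n$ and that every row of $Z$ has squared norm at least $d/2$. Condition only on the rows outside $S_0$, which then satisfy $\|Z_{S_1}\|^2\lesssim n$ and $\|Z_{S_1}\|_F^2\ge nd/4$. The block $S_0\times S_1$ of $D/s^2$ equals $Z_{S_0}Z_{S_1}^\top$ minus a fixed matrix. Its Frobenius norm is a $C\sqrt n$-Lipschitz function of $Z_{S_0}$, with second moment at least $knd/32$. By (G1), it is at least $c\sqrt{knd}$ except with probability $Ce^{-ckd}$. There are at most $n^k$ permutations to consider for each $k$, so (4) follows.

*Case 2: $d>K_1n$.* Consider the unconditioned sign matrix, and fix its entries on $S_0^c\times S_0^c$. The entries on $S_0\times S_1$ remain independent signs. Except with probability $e^{-ckn}$, at least a quarter of them differ from $\Omega_{\pi(i)\pi(j)}$. A union bound gives $\|B-PBP^\top\|_F\gtrsim\sqrt k$ for all $\pi$.

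By (G2), $G/s^2=d(I+B)+E$ with $\|E\|\lesssim\sqrt{nd}$. Moreover,
$$\|E-PEP^\top\|_F\le2\|E\|\,\|P-I\|_F\lesssim\sqrt{knd}.$$
For $K_1$ large enough, the term $d\|B-PBP^\top\|_F$ dominates, and (4) follows.

*Centering.* Hoeffding's inequality gives $\max_i|(B\mathbf 1)_i|\lesssim\sqrt{\log n}$. Given $B$, each $(G\mathbf 1)_i$ is a sum of $d$ i.i.d. products of Gaussian variables. Bernstein's inequality gives
$$\max_i|(G\mathbf 1)_i|\lesssim s^2\sqrt{d(n+d)\log n}.$$
Hence $\|DJ\|_F=\|(I-P)G\mathbf 1\|/\sqrt n$ is at most $C\sqrt{\log n/n}$ times the right side of (4). So (4) also holds for $(I-J)D(I-J)$.

This last matrix is the difference between the Gram matrices of the centered versions of $\Theta$ and $P\Theta$. Its Frobenius norm is thus at most $2\|\Theta\|\,\mathsf d_{\rm iso}(P\Theta,\Theta)$. Since $\|\Theta\|\lesssim s\sqrt{n+d}$, we conclude that $\mathsf d_{\rm iso}(P\Theta,\Theta)\gtrsim s\sqrt{kd}$. ∎

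**Proof of Lemma 10.** By the extremal property of Chebyshev polynomials, every polynomial $f$ of degree at most $k$ satisfies
$$|f(0)|\le\Big(\frac{k+1}{k-1}\Big)^k\max_{[k^{-2},1]}|f|\le9\max_{[k^{-2},1]}|f| .$$
The Hahn–Banach and Riesz theorems give a signed measure $\omega$ on $[k^{-2},1]$, of total variation at most 9, with $\int f\,d\omega=f(0)$ for all these polynomials.

Put $\chi=\delta_1\otimes\omega\otimes\delta_1\otimes\omega$. The measure
$$\delta_{(1,0,1,0)}-\chi+|\chi|+|\chi|^{\rm sw}$$
is nonnegative and has mass at most 162. Its moments of degree at most $k$ equal those of $|\chi|+|\chi|^{\rm sw}$, which is invariant under the exchange of the last two coordinates. Normalizing it gives $\nu$. ∎
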